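\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sHom}{R\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
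\newcommand{\Db}{D^b_{\operatorname{Coh}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Bondal--Orlov reconstruction for singular tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the reconstruction theorem of Ito and Olander for tame stacks with trivial generic stabilizer and nowhere torsion canonical bundle to stacks which are neither smooth nor proper. It suffices that the stacks be separated and Gorenstein, and that one of them satisfy, at each point, one of three conditions: the stabilizer acts faithfully on the canonical bundle; the stack is normal and the stabilizer is abelian; or the stack is a local complete intersection, regular in codimension two. For arbitrary Gorenstein singularities we recover the coarse space, and if only one canonical bundle is nowhere torsion we obtain a crepant morphism of coarse spaces. The stack itself cannot be recovered in general. We construct counterexamples with ample canonical bundle among normal surfaces with a hypersurface singularity and among terminal fourfolds.
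\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field. This paper is concerned with the question of when an algebraic stack $\cX$ over $k$ is determined by the $k$-linear triangulated category $\Db(\cX)$. The model for all results of this kind is the following.

\begin{theorem}[\cite{BO}]
Let $X,Y$ be smooth projective varieties with equivalent derived categories. If $\omega_X$ is ample or anti-ample, then $X\cong Y$.
\end{theorem}

Ballard \cite{Bal} allowed Gorenstein singularities, Favero \cite{Fav} treated non-proper varieties, and Kawamata \cite{Kaw02} treated certain complex orbifolds with cyclic stabilizers. The closest work to ours is that of Ito and Olander \cite{IO}. They call a line bundle $\mathscr L$ \emph{nowhere torsion} if no coherent sheaf $\mathscr F$ with proper support of positive dimension satisfies $\mathscr F\otimes\mathscr L\cong\mathscr F$. Under the hypothesis that the canonical bundles are nowhere torsion, they prove reconstruction in two settings: for separated Gorenstein \emph{schemes} \cite[Theorem 1.2]{IO}, and for \emph{smooth proper} tame stacks with trivial generic stabilizer \cite[Theorem 1.4]{IO}.

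These two classes have an obvious common enlargement. We call an algebraic stack over $k$ \emph{admissible} if it is connected, separated, of finite type, tame and Gorenstein, and has a dense open substack which is a scheme. Our goal is to decide whether reconstruction holds for admissible stacks. The main positive result is as follows.

\begin{theorem}[See Theorem \ref{thm:main}]\label{intro:main}
Let $\cX,\cY$ be admissible stacks with nowhere torsion canonical bundles, and suppose there is a $k$-linear exact equivalence $\Db(\cY)\cong\Db(\cX)$. Assume that each closed point $x$ of $\cX$ satisfies at least one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The stabilizer of $x$ acts faithfully on the fiber of $\omega_\cX$.
\item The stabilizer of $x$ is abelian, and $\cX$ is normal near $x$.
\item Near $x$, the stack $\cX$ is a local complete intersection and is regular in codimension $\le 2$.
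\end{enumerate}
Then $\cX\cong\cY$. If \textup{(a)} holds at every closed point, the hypothesis on $\omega_\cY$ may be omitted.
\end{theorem}

Smooth stacks satisfy (c) and schemes satisfy (a). Thus the theorem contains the isomorphism assertions of \cite[Theorems 1.2, 1.4 and 1.7]{IO}. Unlike those authors, we say nothing about the shape of the given functor.

\begin{example}
The following singular stacks, with the evident trivial generic stabilizer assumption, have nowhere torsion canonical bundle and satisfy (a), (b) and (c) respectively.
\begin{enumerate}
\item The index one covering stack of a projective klt variety over $\CC$ with $\pm K$ ample.
\item A normal complete intersection of positive dimension and degrees $e_j$ in a weighted projective stack $\mathcal P(a_0,\dots,a_n)$, with $\sum e_j\neq\sum a_i$.
\item The quotient stack of a projective Gorenstein terminal threefold over $\CC$ with $\pm K$ ample by any finite group. Such a threefold has isolated hypersurface singularities \cite{Reid}.
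\end{enumerate}
\end{example}

The coarse space can be recovered with no condition on the singularities. The same argument describes what happens when nothing is assumed about $\omega_\cY$. For a coarse space morphism $\pi:\cX\to X$, put
\[
\sR_\cX=\bigoplus_{i\in\ZZ}\pi_*\omega_\cX^{\otimes i}.
\]

\begin{theorem}[See Theorem \ref{thm:coarse}]\label{intro:coarse}
Let $\cX,\cY$ be derived equivalent admissible stacks with coarse spaces $X,Y$, and assume $\omega_\cX$ is nowhere torsion. There is a proper morphism $f:Y\to X$ with $f_*\sR_\cY\cong\sR_\cX$ as graded $\sO_X$-algebras. In particular, $f_*\sO_Y=\sO_X$ and $f$ is crepant. It is an isomorphism if and only if $\omega_\cY$ is nowhere torsion.
\end{theorem}

For complex projective orbifolds with big canonical or anticanonical bundle, Kawamata proved that derived equivalence implies $K$-equivalence, see \cite[Theorem 7.1]{Kaw04} and \cite[Theorem 3.1]{Kaw05}. Our proof follows him in studying the support of the kernel. One consequence of Theorem \ref{intro:coarse} is that the hypothesis on $\omega_\cY$ is also unnecessary when $\cX$ is the canonical stack of a complex variety with terminal quotient singularities (Corollary \ref{cor:terminal}).

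One would like to delete conditions (a)--(c) altogether. This is impossible.

\begin{theorem}[See \S\ref{sub:examples}]\label{intro:counter}
Let $k=\CC$. In each of the following classes there are proper admissible stacks $\cX\not\cong\cY$ with ample canonical bundles and $\Db(\cX)\cong\Db(\cY)$.
\begin{enumerate}
\item Nodal curves with cyclic stabilizers.
\item Normal surfaces whose only singular point is a hypersurface singularity.
\item Fourfolds with isolated terminal singularities, at which the stabilizer is $S_3$.
\end{enumerate}
\end{theorem}

Thus no clause of (b) or (c) can be dropped. Normality is needed by (i), and regularity in codimension two by (ii). By (iii), the complete intersection hypothesis is needed, and (b) fails for the smallest non-abelian group. The new cases are (ii) and (iii). Derived equivalences between non-isomorphic stacky nodal curves were found by Lekili and Polishchuk \cite[\S4.1]{LP} using Fukaya categories, and we include (i) only because our construction gives it at no cost. For normal stacks over $\CC$ we show that the ambiguity is always finite (Proposition \ref{prop:finite}).

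In \cite{IO}, an isomorphism is built away from codimension two and is extended using smoothness. Theorem \ref{intro:counter} shows that the extension need not exist on a singular stack. We instead obtain the graph of $f$ as the spectrum of the sheaf of endomorphisms of a Fourier--Mukai kernel, and then localize the equivalence over the coarse space. Locally, it forces the two stacks to have the same line bundles and the same number of indecomposable vector bundles. Together with purity theorems, this gives Theorem \ref{intro:main}. The counterexamples come from stacks whose coarse space is a double cover of a smooth variety. The covering involution can act on the derived category without lifting to the stack.

\section{Reconstruction of the coarse space}

This section contains the proof of Theorem \ref{intro:coarse}. After fixing conventions in Section \ref{sub:conv} and discussing canonical bundles in Section \ref{sub:duality}, we construct a kernel in Section \ref{sub:kernel}. The morphism $f$ is produced in Section \ref{sub:graph}, and in Section \ref{sub:local} we localize the equivalence over $X$.

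\subsection{Conventions on algebraic stacks}\label{sub:conv}

Products are over $k$, and functors on complexes are derived. Coarse space morphisms are denoted by $\pi$; the functor $\pi_*$ is exact by tameness. We write $D(\cX)$ for the dg category of quasi-coherent complexes, and $M^\vee=\sHom(M,\sO)$. We use the following facts about separated tame stacks of finite type over $k$. Such stacks have finite diagonal.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:chart} The space $X$ is covered by \'etale morphisms $U=\Spec R\to X$ with $\cX_U\cong[\Spec B/G]$, where $B$ is finite over $R$ and $G$ is a finite flat group scheme which is an extension of a constant group of invertible order by a diagonalizable group \cite[\S2.3 and Theorem 3.2]{AOV}. We call $U$ a \emph{chart}. If $u:\Spec B\to\cX_U$ is the projection, then $\Hom((u_*\sO)^\vee,M)=\Gamma(u^*M)$. So $(u_*\sO)^\vee$ is a projective generator of the category of quasi-coherent sheaves on $\cX_U$, and the coherent projective objects are the vector bundles.
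\item\label{T:gen} The category $D(\cX)$ has a compact generator, its compact objects are the perfect complexes, and each closed subset is the support of a perfect complex \cite[Theorem A and Remark 4.6]{HR}. The pullback of a generator along an affine morphism is a generator.
\item\label{T:kernel} Colimit-preserving $k$-linear dg functors $D(\cY)\to D(\cX)$ correspond to kernels in $D(\cX\times\cY)$, and composition corresponds to convolution \cite[Theorem 1.2]{BFN}.
\item\label{T:enh} The category $\Db(\cX)$ is the bounded derived category of $\operatorname{Coh}\cX$, see \cite[Theorem 1.2]{HNR}. It therefore has a unique $k$-linear dg enhancement \cite[Theorem A]{CNS}.
\item\label{T:coh} Let $\cX\to\Spec A$ be a morphism with $A$ of finite type over $k$, and let $M\in D(\cX)$. If $\RHom(Q,M)\in\Db(A)$ for all perfect $Q$, then $M\in\Db(\cX)$ \cite[Theorem 2.4]{HP}.
\item\label{T:torsion} Every line bundle on $\cX$ has a positive power which descends to $X$. Being nowhere torsion is unaffected by taking non-zero powers and by pulling back from $X$ to $\cX$ \cite[\S3.2]{IO}.
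\end{enumerate}

\subsection{Duality on a separated tame stack}\label{sub:duality}

The algebraic space $X$ has a compactification \cite{CLO}, and hence its usual dualizing complex $\omega_X^\bullet$ over $k$. Write $h^\times$ for the right adjoint of $h_*$, and put $\omega^\bullet_\cX=\pi^\times\omega_X^\bullet$. For proper stacks and for schemes this is the dualizing complex used in \cite{IO}. The formula below is the familiar rigidity property of dualizing complexes, compare \cite{VdB}.

\begin{lemma}\label{lem:rigid}
If $\cX$ is admissible of dimension $d$, then $\omega_\cX^\bullet=\omega_\cX[d]$ for a line bundle $\omega_\cX$, and
\[
(\Delta_*\sO_\cX)^\vee\cong\Delta_*\omega_\cX^{-1}[-d].
\]
\end{lemma}

\begin{proof}
For $P$ perfect on $\cX$ and $N\in\Db(X)$, the projection formula gives
\[
\pi_*\sHom(P,\pi^\times N)=\sHom(\pi_*P,N).
\]
Since $\pi_*P$ is bounded coherent, the right side commutes with \'etale base change and with external products. Taking for $P$ a generator, we see that the same holds for $\pi^\times N$.

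On a chart, $u$ is finite flat with Gorenstein fibers. Thus $B$ is Gorenstein, and $u^\times$ differs from $u^*$ by a line bundle. As $u^\times\omega_\cX^\bullet=\RHom_R(B,\omega_R^\bullet)$ is the dualizing complex of $B$, the first assertion follows. Next,
\[
\Delta^\times(\omega_\cX^\bullet\boxtimes\omega_\cX^\bullet)
=\Delta^\times(\pi\times\pi)^\times\omega^\bullet_{X\times X}
=\pi^\times\Delta_X^\times\omega^\bullet_{X\times X}=\omega_\cX^\bullet .
\]
Since $\omega_\cX^\bullet$ is invertible, $\Delta^\times\sO=\omega_\cX^{-1}[-d]$. Finally, $(\Delta_*\sO)^\vee=\Delta_*\Delta^\times\sO$ because $\Delta$ is finite.
\end{proof}

\subsection{The Fourier--Mukai kernel}\label{sub:kernel}

Until the end of Section \ref{sec:stack}, we fix admissible stacks $\cX,\cY$ such that $\Db(\cY)\cong\Db(\cX)$ as $k$-linear triangulated categories. The projections of $\cX\times\cY$ to $\cX$ and $\cY$ are denoted by $p$ and $q$.

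\begin{construction}\label{con:kernel}
By \ref{T:enh}, we may replace the given equivalence by a dg equivalence. An object $P\in\Db$ is perfect if and only if, for each $M\in\Db$, the groups $\Ext^j(P,M)$ vanish for $j\gg0$. Indeed, necessity follows from finite cohomological dimension. For sufficiency, take $M=x_*k'$, where $x:\Spec k'\to\cX$ and $k'/k$ is finite; then $x^*P$ is bounded, so $P$ is perfect near $x$.

The equivalence therefore restricts to perfect complexes, and by \ref{T:gen} this restriction extends to an equivalence $\Phi:D(\cY)\to D(\cX)$. An object $M$ is determined by the dg module $\RHom(-,M)$ on perfect complexes. Hence $\Phi$ agrees with our dg equivalence on $\Db$. By \ref{T:kernel}, there are $K,L\in D(\cX\times\cY)$ with
\[
\Phi=p_*(K\otimes q^*-),\qquad \Phi^{-1}=q_*(L\otimes p^*-).
\]
Both convolutions of $K$ and $L$ are isomorphic to $\Delta_*\sO$. This property is unchanged if we exchange $K$ with $L$, or $\cX$ with $\cY$. It is the only property of the kernels used in the next three lemmas, so they may be applied after either exchange.
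\end{construction}

For algebraic spaces in characteristic zero, the next lemma follows from \cite[Theorem 3.0.4]{BNP}. Our proof of properness is a relative form of an argument in \cite{Fav} and \cite[\S2.2]{IO}.

\begin{lemma}\label{lem:proper}
The kernel $K$ is bounded coherent, and its support is proper over $\cX$ and over $\cY$.
\end{lemma}

\begin{proof}
Let $V=\Spec A\to\cY$ be smooth, and let $K_V$ be the pullback of $K$ to $\cX\times V$. Let $P$ be a compact generator of $D(\cX)$; we also write $P$ for its pullback to $\cX\times V$. The equivalence $q_*(K\otimes p^*-)$ preserves compact objects, so $\RHom(P,K_V)$ is perfect over $A$. Since $P$ generates $\Perf(\cX\times V)$, the complex $R\Gamma(K_V\otimes Q)$ is perfect over $A$ for every perfect $Q$. By \ref{T:coh}, $K_V$ is bounded coherent.

Let $Z\subset X\times V$ be the image of its support, and let $X\subset\overline X$ be a compactification. If $Z$ is not proper over $V$, it is not closed in $\overline X\times V$. Choose an integral curve in its closure meeting both $Z$ and the boundary, and let $C$ be the intersection of this curve with $Z$. Then $C$ is a non-proper separated curve, hence an affine scheme. It is closed in $X\times V$ and is not finite over $V$.

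Take a perfect complex $Q$ whose support is the preimage of $C$, and put
\[
N=(\pi\times1)_*(K_V\otimes Q\otimes P^\vee).
\]
The support of $N$ is exactly $C$, because $P$ generates over every affine scheme \'etale over $X\times V$. As $C$ is affine, $\Gamma(H^j(N))=H^j(R\Gamma(N))$, which is a finite $A$-module. For some $j$, its quotient $\Gamma(H^j(N)|_C)$ has positive rank over $\Gamma(\sO_C)$, and so contains a copy of that ring. Thus $C$ is finite over $V$, a contradiction. This proves properness over $\cY$, and properness over $\cX$ follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:theta}
We have $\dim\cX=\dim\cY$ and $\Supp K=\Supp L$. Moreover, there is an isomorphism
\[
\theta:K\otimes p^*\omega_\cX\longrightarrow K\otimes q^*\omega_\cY .
\]
\end{lemma}

\begin{proof}
Put $e=\dim\cY$. Applying $\Phi^{-1}$ in the first variable gives an equivalence $\Psi:D(\cX\times\cY)\to D(\cY\times\cY)$ with $\Psi(K)=\Delta_*\sO$. If $Q$ is perfect on $\cX\times\cY$, then $\Psi(Q)$ is perfect, and $\Delta^*\Psi(Q)=q_*(L\otimes Q)$ by base change. Lemma \ref{lem:rigid} now gives isomorphisms of dg functors of $Q$:
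\begin{align*}
R\Gamma(K^\vee\otimes Q)&=\RHom(K,Q)=\RHom(\Delta_*\sO,\Psi(Q))\\
&=R\Gamma(\cY,\Delta^*\Psi(Q)\otimes\omega_\cY^{-1})[-e]
=R\Gamma(L\otimes q^*\omega_\cY^{-1}[-e]\otimes Q).
\end{align*}
Hence $K^\vee\cong L\otimes q^*\omega_\cY^{-1}[-e]$, and in particular $\Supp L\subset\Supp K$. By symmetry the supports are equal, and
\[
K\otimes p^*\omega_\cX^{-1}[-\dim\cX]\cong L^\vee\cong K\otimes q^*\omega_\cY^{-1}[-\dim\cY].
\]
Since $K$ is bounded and non-zero, the shifts agree. Tensoring with $p^*\omega_\cX\otimes q^*\omega_\cY$ gives $\theta$.
\end{proof}

The following is a local form of the computation behind Orlov's theorem on the derived invariance of canonical rings \cite{Orl}.

\begin{lemma}\label{lem:hom}
Let $V\to Y$ be \'etale with $V$ affine, let $K_V$ be the pullback of $K$ to $\cX\times\cY_V$, and let $\mathscr N$ be a line bundle on $\cY_V$. Then $\Ext^j(K_V,K_V\otimes q^*\mathscr N)=0$ for $j<0$, and multiplication by sections gives a bijection
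\[
\Gamma(\cY_V,\mathscr N)\longrightarrow\Hom(K_V,K_V\otimes q^*\mathscr N).
\]
\end{lemma}

\begin{proof}
Let $\gamma:\cY_V\to\cY\times\cY_V$ be the graph of the projection, a finite morphism. Applying $\Phi$ in the first variable gives a $D(\cY_V)$-linear equivalence sending $\gamma_*\sO$ to $K_V$. So the groups in question are $\Ext^j(\gamma_*\sO,\gamma_*\mathscr N)$, which vanish for $j<0$.

For $j=0$, evaluation at the section $1$ is left inverse to our map. Suppose $\varphi(1)=0$. Over the dense open where $\cY_V$ has trivial stabilizers, $\gamma$ is a closed immersion, so $\varphi$ vanishes there. Since $\cY_V$ is Cohen--Macaulay, this open is schematically dense, and hence $\varphi=0$.
\end{proof}

\subsection{The morphism of coarse spaces}\label{sub:graph}

\emph{From now until the end of Section \ref{sec:stack}, we assume that $\omega_\cX$ is nowhere torsion.} Fix $n>0$ such that $\omega_\cX^{\otimes n}$ and $\omega_\cY^{\otimes n}$ descend to line bundles $\mathscr A_X$ on $X$ and $\mathscr A_Y$ on $Y$.

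\begin{theorem}\label{thm:coarse}
The image of $\Supp K$ in $X\times Y$ is the graph of a proper morphism $f:Y\to X$ with the following properties.
\begin{enumerate}
\item $f_*\sR_\cY\cong\sR_\cX$ as graded $\sO_X$-algebras.
\item $f^*\mathscr A_X\cong\mathscr A_Y$.
\item $f$ is an isomorphism if and only if $\omega_\cY$ is nowhere torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be this image. It is proper over $X$ and $Y$ by Lemma \ref{lem:proper}. Given $y:\Spec k'\to\cY$ with $k'/k$ finite, take the underived pullback of $\bigoplus_jH^j(K)$ to $\cX_{k'}$ and push it forward to $\cX$. The resulting coherent sheaf $\mathscr F$ has proper support, and $\theta$ gives $\mathscr F\otimes\omega_\cX\cong\mathscr F$. Its support is therefore finite. It follows that $Z\to Y$ is finite.

For $i\in\ZZ$, consider the bounded below complex
\[
C_i=(\pi\times\pi)_*\sHom(K,K\otimes q^*\omega_\cY^{\otimes i}),\qquad \sC_i=H^0(C_i).
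\]
Its cohomology sheaves are coherent and supported on $Z$. On such sheaves, pushforward to $Y$ is exact and faithful. So Lemma \ref{lem:hom} shows that $C_i$ has no cohomology in negative degrees, and that $\operatorname{pr}_{Y*}\sC_i=\pi_*\omega_\cY^{\otimes i}$.

In particular, $\sC_0$ is a commutative $\sO_{X\times Y}$-algebra, and $\Spec\sC_0\to Y$ is an isomorphism. Thus $\Spec\sC_0$ is the graph of a morphism $f:Y\to X$. Its underlying set is $Z$, since the identity of $K$ vanishes locally exactly where $K$ does. Hence $f$ is proper. The $\sC_0$-module $\sC_i$ is the pushforward of $\pi_*\omega_\cY^{\otimes i}$ along the graph.

Now let $U\to X$ be \'etale with $U$ affine, and let $K_U$ be the pullback of $K$ to $\cX_U\times\cY$. Then
\begin{align*}
\Gamma(Y\times_XU,\pi_*\omega_\cY^{\otimes i})&=\Gamma(U\times Y,\sC_i)
=\Hom(K_U,K_U\otimes q^*\omega_\cY^{\otimes i})\\
&\cong\Hom(K_U,K_U\otimes p^*\omega_\cX^{\otimes i})=\Gamma(U,\pi_*\omega_\cX^{\otimes i}).
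\end{align*}
The second equality uses the vanishing of negative cohomology, the next step uses $\theta^i$, and the last is Lemma \ref{lem:hom} with $\cX$ and $\cY$ exchanged. These bijections commute with restriction in $U$. To see that they are multiplicative, regard $\theta$ as a unit of the ring
\[
\bigoplus_{i,j}\Hom(K_U,K_U\otimes p^*\omega_\cX^{\otimes i}\otimes q^*\omega_\cY^{\otimes j}).
\]
A section $s$ of $\omega_\cX^{\otimes i}$ is central in this ring, so $s\mapsto\theta^is$ respects products. This proves (i).

A local generator of $\mathscr A_X$ is a unit of degree $n$ in $\sR_\cX$. Its image is a unit of degree $n$ in $\sR_\cY$, which proves (ii).

If $f$ is an isomorphism, then $\omega_\cY$ is nowhere torsion by (ii) and \ref{T:torsion}. Otherwise $f$ is not finite, since $f_*\sO_Y=\sO_X$. It then contracts a proper curve, on which $\mathscr A_Y$ is trivial. This proves (iii).
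\end{proof}

\subsection{Localizing the equivalence}\label{sub:local}

We view $\cY$ as a stack over $X$ through $f$. Let $X^{\mathrm{iso}}\subset X$ be the largest open over which $f$ is an isomorphism.

\begin{prop}\label{prop:local}
Let $U=\Spec R\to X^{\mathrm{iso}}$ be a chart for both $\cX$ and $\cY$. There is an $R$-linear dg equivalence $D(\cY_U)\cong D(\cX_U)$. It induces an $R'$-linear equivalence after any flat base change $R\to R'$.
\end{prop}

\begin{proof}
The kernels $K,L$ and $\Delta_*\sO$ are supported over the diagonal of $X\times X$. The preimage $U\times_XU$ of this diagonal in $U\times U$ contains the diagonal of $U$ as an open and closed subscheme. For such a kernel $M$, let $M^U$ be the direct summand of its pullback over $U\times U$ which is supported over the diagonal of $U$. Note that $(\Delta_*\sO_\cX)^U=\Delta_*\sO_{\cX_U}$.

We claim that $K^U$ and $L^U$ are inverse kernels. By base change, $(K\circ L)^U$ is the pushforward of a complex $N$ on $\cX_U\times\cY\times\cX_U$, namely the summand of $K_{12}\otimes L_{23}$ supported over $U\subset U\times X\times U$. Consider the affine \'etale morphism
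\[
w:\cX_U\times\cY_U\times\cX_U\to\cX_U\times\cY\times\cX_U .
\]
The summand of $w^*N$ supported over the small diagonal of $U^3$ is $K^U_{12}\otimes L^U_{23}$. The morphism $U^3\to U\times X\times U$ identifies this diagonal, and all its infinitesimal neighborhoods, with those of $U$. Checking on cohomology sheaves, we find that $N\to w_*(K^U_{12}\otimes L^U_{23})$ is an isomorphism. Hence $K^U\circ L^U\cong(K\circ L)^U\cong\Delta_*\sO_{\cX_U}$. The other convolution is handled in the same way.

We obtain an equivalence $\Phi^U:D(\cY_U)\to D(\cX_U)$. The two actions of $R$ on $K^U$ agree in $\End(K^U)$, because $\Spec\sC_0$ is scheme-theoretically the diagonal over $X^{\mathrm{iso}}$. So $\Phi^U$ is $R$-linear on homotopy categories.

Let $E$ be a projective generator on $\cY_U$, with $\Lambda=\End(E)$. Then $T=\Phi^U(E)$ is a compact generator of $D(\cX_U)$. Its endomorphism dg $R$-algebra has cohomology $\Lambda$, concentrated in degree zero, and so is quasi-isomorphic to $\Lambda$ over $R$ by truncation. By derived Morita theory \cite{Kel}, both categories are $R$-linearly equivalent to $D(\Lambda)$. After a flat base change, $E\otimes R'$ and $T\otimes R'$ are compact generators with endomorphism dg algebra $\Lambda\otimes_RR'$, which gives the last assertion.
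\end{proof}

\section{Bondal--Orlov reconstruction for Gorenstein tame stacks}\label{sec:stack}

We now lift $f$ to the stacks. Condition (a) of Theorem \ref{intro:main} is treated in Section \ref{sub:faithful}, and conditions (b) and (c) in Section \ref{sub:normal}. The local isomorphisms are glued in Section \ref{sub:main}, and two consequences are drawn in Section \ref{sub:conseq}.

We shall use the following fact several times \cite[Lemma 4.11]{IO}. Given two morphisms from a normal stack to a stack with finite diagonal, any $2$-isomorphism between their restrictions to a dense open extends uniquely. For our stacks, which agree with their coarse spaces on a dense open, this says:
\begin{equation}\label{eq:unique}
\text{over the normal locus, a lift of $f$ is unique up to unique $2$-isomorphism.}
\end{equation}
In particular, lifts given \'etale locally on the normal locus glue.

\subsection{Points where the canonical bundle is faithful}\label{sub:faithful}

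The stabilizers of the $\mathbb G_m$-torsor $\Spec_\cX\bigoplus_{i\in\ZZ}\omega_\cX^{\otimes i}$ are the kernels of the characters defined by $\omega_\cX$, and its coarse space is $\Spec_X\sR_\cX$. So the locus where $\omega_\cX$ is faithful is open, and over it we have
\begin{equation}\label{eq:cone}
\cX\cong[\Spec_X\sR_\cX/\mathbb G_m].
\end{equation}
The next proof adapts the classification of point-like objects in \cite{BO} and \cite[\S3.6]{IO}.

\begin{prop}\label{prop:faithful}
If the closed point $x$ satisfies \textup{(a)}, then $x\in X^{\mathrm{iso}}$, and $\omega_\cY$ is faithful at $f^{-1}(x)$.
\end{prop}

\begin{proof}
A line bundle on a tame gerbe over a field is faithful if and only if every simple sheaf is one of its powers \cite[Lemma 3.23]{IO}.

Let $S,S'$ be simple coherent sheaves on $\cY$ supported at closed points of the non-empty fiber $f^{-1}(x)$. Then $M=\Phi(S)$ and $M'=\Phi(S')$ are non-zero bounded coherent complexes supported at $x$. Let $b\le t$ be the lowest and highest degrees in which $M$ has cohomology, and define $b'\le t'$ similarly. For some $i$, a simple quotient of $H^t(M)$ is isomorphic to a simple subsheaf of $H^{b'}(M')\otimes\omega_\cX^{\otimes i}$. By Lemma \ref{lem:theta},
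\[
\Ext^{b'-t}(S,S'\otimes\omega_\cY^{\otimes i})=\Ext^{b'-t}(M,M'\otimes\omega_\cX^{\otimes i})
=\Hom(H^t(M),H^{b'}(M')\otimes\omega_\cX^{\otimes i})\ne0 .
\]
Thus $t\le b'$, and by symmetry $t'\le b$. All four integers are therefore equal, and the displayed group contains an isomorphism $S\cong S'\otimes\omega_\cY^{\otimes i}$.

It follows that $f^{-1}(x)$ is a single point $y$. Taking for $S'$ the structure sheaf of the residual gerbe, we see that $\omega_\cY$ is faithful at $y$. Finally, $f$ is finite over a neighborhood of $x$ and $f_*\sO_Y=\sO_X$, so $x\in X^{\mathrm{iso}}$.
\end{proof}

\subsection{Normal points}\label{sub:normal}

Let $x\in X^{\mathrm{iso}}$ be a closed point near which $\cX$ is normal. Let $R$ be the strict henselization of $X$ at $x$, a normal local domain. Proposition \ref{prop:local} gives an $R$-linear equivalence
\[
F:D(\cY_R)\longrightarrow D(\cX_R),
\]
compatible with localization at the primes of $R$.

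By \ref{T:chart}, vector bundles on $\cX_R$ are the finite projective modules over a finite $R$-algebra. Since $R$ is henselian, they satisfy the Krull--Schmidt theorem, and the indecomposable ones are the projective covers of the finitely many simple sheaves. Coherent sheaves on the residual gerbe are semisimple, so the restriction of an indecomposable bundle to this gerbe is simple. The same holds for $\cY_R$.

\begin{lemma}\label{lem:codim1}
The stacks $\cX_R$ and $\cY_R$ have the same number of indecomposable vector bundles. The stack $\cY_R$ is normal, and the two stacks are isomorphic over an open subset of $\Spec R$ whose complement has codimension $\ge2$.
\end{lemma}

\begin{proof}
The number in question is the rank of $K_0(\Perf)$, which $F$ preserves.

Let $\mathfrak p$ be a prime of height one. The base change $\cX_{\mathfrak p}$ to $R_{\mathfrak p}$ is regular, so the endomorphism algebra of a projective generator has finite global dimension. This property is a derived invariant. Hence every coherent sheaf on $\cY_{\mathfrak p}$ is perfect. Applied to the structure sheaf of the closed residual gerbe, this shows that $\cY_{\mathfrak p}$ is regular. Since $\cY_R$ is Cohen--Macaulay, it is normal.

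A regular tame stack with trivial generic stabilizer, whose coarse space is the spectrum of a discrete valuation ring, is a root stack along the closed point (\cite[Proposition 3.12]{BV}; see \cite[Lemma 4.6]{IO}). The order of the root is the rank of $K_0(\Perf)$. So $\cX_{\mathfrak p}\cong\cY_{\mathfrak p}$. These isomorphisms spread out, and they glue by \eqref{eq:unique}.
\end{proof}

Let $\cU$ be this common open substack, shrunk so that it is regular and still contains all points of codimension one. By normality, restriction to $\cU$ is fully faithful on vector bundles, for each of the two stacks. We say that a vector bundle on one of them \emph{transfers} if its restriction to $\cU$ extends to a vector bundle on the other. This property passes to sums, summands and duals.

\begin{lemma}\label{lem:pic}
Every line bundle on $\cX_R$ or $\cY_R$ transfers.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the rank of the perfect complex $F(\sO)$. Fix a prime $\mathfrak p$ of height one. We identify both $\cX_{\mathfrak p}$ and $\cY_{\mathfrak p}$ with the $r$th root stack, with tautological divisor $\mathcal D_{\mathfrak p}$. For a perfect complex $M$ with torsion cohomology, let $\ell_{\mathfrak p}(M)$ be the alternating sum of the lengths of its cohomology sheaves at $\mathfrak p$. We claim that
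\begin{equation}\label{eq:length}
\epsilon=\pm1\qquad\text{and}\qquad\ell_{\mathfrak p}(F(M))=\epsilon\,\ell_{\mathfrak p}(M).
\end{equation}

For $i\in\ZZ/r$ put $P_i=\sO(i\mathcal D_{\mathfrak p})$ and $S_i=P_i|_{\mathcal D_{\mathfrak p}}$. These form bases of $K_0(\Perf)$ and of the Grothendieck group $K_0^{\mathrm{tors}}$ of torsion perfect complexes. Let $\chi$ denote the alternating sum of the $R_{\mathfrak p}$-lengths of Ext groups. The resolution $P_{j-1}\to P_j$ of $S_j$ gives
\[
\chi(P_i,S_j)=\delta_{ij},\qquad\chi(S_j,P_i)=-\delta_{i,j-1}.
\]
So the automorphism $\tau:[S_j]\mapsto[S_{j-1}]$ of $K_0^{\mathrm{tors}}$ is characterized by $\chi(S,P)=-\chi(P,\tau S)$. Since $F$ preserves $\chi$, it commutes with $\tau$. Therefore $\ell_{\mathfrak p}\circ F$ is $\tau$-invariant, and so equals $c\,\ell_{\mathfrak p}$ for an integer $c$. It is also surjective, so $c=\pm1$.

Now let $s$ be a uniformizer of $R_{\mathfrak p}$. The cone of $s$ on a perfect complex of rank $m$ has length $rm$. As $F$ sends the cone of $s$ on $\sO$ to the cone of $s$ on $F(\sO)$, we get $c=\epsilon$. This proves \eqref{eq:length}.

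Let $\mathscr N$ be a line bundle on $\cY_R$. Choose a non-zero section, and let $M$ be the cone of $\sO\to\mathscr N$. The divisor of this section is $\sum_{\mathfrak p}\ell_{\mathfrak p}(M)\mathcal D_{\mathfrak p}$. The perfect complex $F(M)$ on $\cX_R$ is generically zero. Its determinant is therefore a line bundle with a rational section whose divisor is $\sum_{\mathfrak p}\ell_{\mathfrak p}(F(M))\mathcal D_{\mathfrak p}$, see \cite{KM}. By \eqref{eq:length}, $(\det F(M))^{\otimes\epsilon}$ extends $\mathscr N|_\cU$. The same argument applies to $F^{-1}$.
\end{proof}

\begin{lemma}\label{lem:purity}
If $x$ satisfies \textup{(c)}, every vector bundle on $\cY_R$ transfers.
\end{lemma}

\begin{proof}
On a smooth cover of $\cX_R$, the local rings at points outside $\cU$ are either regular of dimension $2$ or complete intersections of dimension $\ge3$. For such a ring, finite \'etale covers of the punctured spectrum extend uniquely to the spectrum \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}. Also, the Picard group of the punctured spectrum is torsion-free: this is factoriality in the regular case, and \cite[Theorem 1.1.3]{CS} in the other. By Noetherian induction and descent, finite \'etale covers and torsion line bundles extend from $\cU$ to $\cX_R$. The same is true on any finite \'etale cover of $\cX_R$.

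Write $u:\Spec B\to\cY_R=[\Spec B/G]$ as in \ref{T:chart}, with $G_0\subset G$ diagonalizable and $G/G_0$ constant. Let $Q\to\cU$ be the restriction of this $G$-torsor. Then $Q/G_0\to\cU$ extends to a finite \'etale cover $\cX'\to\cX_R$. The pushforward of $\sO_Q$ to $Q/G_0$ is a direct sum of torsion line bundles, so it extends to a vector bundle on $\cX'$. Pushing this down to $\cX_R$ shows that $u_*\sO$ transfers. Its dual is a projective generator, so every vector bundle transfers.
\end{proof}

\begin{prop}\label{prop:normal}
If $x$ satisfies \textup{(b)} or \textup{(c)}, then $\cX_R\cong\cY_R$ over $R$.
\end{prop}

\begin{proof}
Suppose (b) holds. The residual gerbe of $\cX_R$ is the classifying stack of a commutative linearly reductive group scheme over a separably closed field, see \cite[Theorem 4.1]{IO}. Such a group is diagonalizable. So the indecomposable vector bundles on $\cX_R$ have rank one, and they transfer by Lemma \ref{lem:pic}. If (c) holds, Lemma \ref{lem:purity} applies.

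In either case, all vector bundles on one of the stacks transfer. By full faithfulness, distinct indecomposable bundles transfer to distinct indecomposable bundles. The count in Lemma \ref{lem:codim1} now shows that all vector bundles on the other stack transfer as well.

Write $u:\Spec B\to\cX_R=[\Spec B/G]$, and let $\mathscr B$ be the vector bundle on $\cY_R$ extending $u_*\sO|_\cU$. By full faithfulness, the algebra structure and the coaction of $G$ extend to $\mathscr B$. The map $\mathscr B\otimes\mathscr B\to\mathscr B\otimes_R\sO_G$ is an isomorphism, because it is one on $\cU$. Thus $\Spec\mathscr B$ is a $G$-torsor over $\cY_R$, and the equality $\Gamma(\mathscr B)=B$ gives an equivariant morphism from it to $\Spec B$. This is a morphism $\cY_R\to\cX_R$ extending the identity of $\cU$. Exchanging the stacks gives a morphism in the other direction, and the two are inverse by \eqref{eq:unique}.
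\end{proof}

\subsection{The reconstruction theorem}\label{sub:main}

\begin{theorem}\label{thm:main}
There is an open $W\subset X^{\mathrm{iso}}$ over which $f$ lifts to an isomorphism $\cY_W\cong\cX_W$, and which contains all closed points of $X$ satisfying \textup{(a)} and all closed points of $X^{\mathrm{iso}}$ satisfying \textup{(b)} or \textup{(c)}. In particular, Theorem \ref{intro:main} holds.
\end{theorem}

\begin{proof}
Let $W_1\subset X^{\mathrm{iso}}$ be the open where both canonical bundles are faithful. It contains the points satisfying (a), by Proposition \ref{prop:faithful}. Over $W_1$ the stacks are isomorphic by \eqref{eq:cone} and Theorem \ref{thm:coarse}(i).

At a closed point of $X^{\mathrm{iso}}$ satisfying (b) or (c), the isomorphism of Proposition \ref{prop:normal} spreads out to an \'etale neighborhood over which $\cX$ is normal. Let $W_2$ be the union of the images of these neighborhoods. By \eqref{eq:unique}, the isomorphisms glue over $W_2$, and the result agrees with the first isomorphism over $W_1\cap W_2$. Take $W=W_1\cup W_2$.

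If $\omega_\cY$ is nowhere torsion, then $X^{\mathrm{iso}}=X$ by Theorem \ref{thm:coarse}(iii). So under either set of hypotheses of Theorem \ref{intro:main}, $W$ contains all closed points, and $W=X$.
\end{proof}

\subsection{Consequences for Fourier--Mukai partners}\label{sub:conseq}

In this section $k=\CC$. Recall that $\omega_\cX$ is assumed to be nowhere torsion.

\begin{corollary}\label{cor:terminal}
Suppose $\cX$ is smooth, $\cX\to X$ is an isomorphism in codimension one, and $X$ has terminal singularities. Then every admissible stack $\cY$ derived equivalent to $\cX$ is isomorphic to $\cX$.
\end{corollary}

\begin{proof}
We have $\Db(\cY)=\Perf(\cY)$, so $\cY$ is smooth. Since $\dim X=\dim Y$ and $f_*\sO_Y=\sO_X$, the morphism $f$ is birational, and $X\setminus X^{\mathrm{iso}}$ has codimension $\ge2$.

Let $D=\sum(1-1/r_j)D_j$, where $r_j$ is the order of the generic stabilizer along the prime divisor $D_j\subset Y$. Then $\mathscr A_Y=\sO(n(K_Y+D))$, and $D$ is $f$-exceptional by Theorem \ref{thm:main}. Choose canonical divisors with $f_*K_Y=K_X$. The divisor $n(K_Y+D-f^*K_X)$ is exceptional, and it is principal by Theorem \ref{thm:coarse}(ii). As $X$ is normal, it is zero. As $X$ is terminal, $f$ has no exceptional divisors.

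\'Etale locally $X=V/G$ with $V$ smooth and $G$ finite. Let $Y'$ be the normalization of the main component of $Y\times_XV$. Then $Y'\to V$ is proper and birational and contracts no divisor. It is \'etale by purity of ramification \cite[Tag 0EA4]{Stacks}, and hence is an isomorphism. So $f$ is finite, $X^{\mathrm{iso}}=X$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose $\cX$ is normal. Up to isomorphism, only finitely many admissible stacks $\cY$ with nowhere torsion canonical bundle are derived equivalent to $\cX$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:coarse} and Lemma \ref{lem:codim1}, such a $\cY$ is a normal Deligne--Mumford stack with coarse space $X$, and at each closed point the stabilizers of $\cX$ and $\cY$ have equally many conjugacy classes. So $\cY\to X$ is an isomorphism over the open $X^\circ$ where $\cX\to X$ is one. By Landau's theorem, only finitely many finite groups have a given number of conjugacy classes. Hence the stabilizers of $\cY$ have order at most a constant $c$ depending only on $\cX$.

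For $x\in X(\CC)$, let $\Pi_x$ be the fundamental group of the intersection of $X^\circ$ with a small conical neighborhood of $x$. The henselization of $\cY$ at $x$ is $[\Spec B/G]$, where $B$ is a normal local $G$-cover of $\sO^h_{X,x}$, \'etale over $X^\circ$. Since normal germs are analytically irreducible, this cover is determined by a normal subgroup $N_x\subset\Pi_x$, of index at most $c$. By \eqref{eq:unique}, the subgroups $N_x$ determine $\cY$.

Choose a finite triangulation of a compactification of $X$ in which the complements of $X$ and $X^\circ$ are subcomplexes. For all $x$ in a given open simplex of $X$, the group $\Pi_x$ is the fundamental group of the intersection of $X^\circ$ with the open star of the simplex. This group is finitely generated. A cover defining $\cY$ near $x$ also defines it near neighboring points, so $N_x$ is locally constant, hence constant, on the simplex. A finitely generated group has finitely many subgroups of index at most $c$, and the result follows.
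\end{proof}

\section{Derived equivalent stacks which are not isomorphic}

Here we prove Theorem \ref{intro:counter}, working over $\CC$. In Section \ref{sub:double} we make the involution of a double cover act on a derived category. In Section \ref{sub:rigid} we break the symmetry by adding root stack structure. The examples are given in Section \ref{sub:examples}.

\subsection{Stacks over a double cover}\label{sub:double}

We call a vector bundle on a stack \emph{generating} if it is a projective generator locally on the coarse space. Equivalently, each fiber contains all irreducible representations of the stabilizer.

\begin{construction}\label{con:double}
Let $\nu:S\to P$ be a finite flat morphism of degree two, with $P$ a smooth projective variety and $S$ reduced and connected. Let $\iota$ be the covering involution. Let $\cZ$ be an admissible stack with coarse space $\pi:\cZ\to S$, such that $\omega_\cZ\cong\pi^*\omega_S$. Assume $\cZ$ has a generating bundle $E$, which we choose to have $\sO$ as a direct summand.

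Put $g=\nu\pi$. The sheaf $g_*E$ is maximal Cohen--Macaulay, hence locally free. Define a complex of vector bundles in degrees $0$ and $1$ by
\[
T=[\,g^*g_*E\longrightarrow E\,].
\]
\end{construction}

The idea comes from Kn\"orrer's observation \cite{Kno} that, on a double point, the syzygy of a maximal Cohen--Macaulay module is its pullback under the involution. The complex $T$ is a mutation in the sense of \cite{HX,IW}. It can also be seen as a spherical twist attached to a double cover, compare \cite{Add}. We check what we need directly.

\begin{prop}\label{prop:tilt}
Locally on $S$, the complexes $T$ and $E$ generate the same thick subcategory. The sheaf of dg $\sO_S$-algebras $\pi_*\sEnd^\bullet(T)$ has cohomology only in degree zero, and this cohomology is isomorphic to $\iota_*\pi_*\sEnd(E)$ as an $\sO_S$-algebra.
\end{prop}

\begin{proof}
There is a homomorphism of sheaves of dg $\sO_P$-algebras
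\[
\alpha:g_*\sEnd(E)\to g_*\sEnd^\bullet(T),\qquad\varphi\mapsto(g^*g_*\varphi,\varphi).
\]
We show that it is a quasi-isomorphism, and is $\iota$-semilinear on cohomology. Work over a small affine open $\Spec A\subset P$. Its preimage in $S$ is the spectrum of $R=A\oplus Az$, with $z^2\in A$ and $\iota(z)=-z$, and we may assume that the canonical bundles are trivial. Put $M=\Gamma(E)$ and $H=\End_A(M)$.

By duality there is an $A$-linear map $\lambda:R\to A$ such that, for every vector bundle $E'$, composition with $\lambda$ gives a bijection
\begin{equation}\label{eq:dual}
\Hom(E',\sO)\longrightarrow\Hom_A(\Gamma(E'),A).
\end{equation}
Taking $E'=\sO$ shows that $\lambda$ freely generates the $R$-module $\Hom_A(R,A)$. After multiplying by a unit, we may assume $\lambda(a+bz)=b$.

The endomorphism complex of $T=[M\otimes_A\sO\to E]$ is
\[
\Hom(E,M\otimes_A\sO)\longrightarrow(H\otimes_AR)\oplus\End(E)\longrightarrow H,
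\]
in degrees $-1,0,1$. It contains the acyclic subcomplex $H\otimes1\to H$. Using $\lambda$ to identify $R/A$ with $A$, the quotient is
\[
\Hom(E,M\otimes_A\sO)\longrightarrow H\oplus\End(E).
\]
The first component of this differential is bijective by \eqref{eq:dual}, and $\alpha(\varphi)$ maps to $(0,\varphi)$. Hence $\alpha$ is a quasi-isomorphism.

Over a dense open of $\Spec A$, the morphism $\pi$ is an isomorphism, and $T$ is quasi-isomorphic to
\[
\ker(M\otimes_AR\to M)=\{m\otimes z-zm\otimes1:m\in M\}.
\]
On this module $z\otimes1$ acts as $-1\otimes z$. So the class of $\alpha(z)+z$ vanishes over a dense open. Since $H^0\End^\bullet(T)\cong\End(E)$ is torsion-free over $A$, we have $\alpha(z)=-z$ in cohomology.

Finally, $T$ has the direct summand $[R\otimes_A\sO\to\sO]\cong\sO$. So the thick subcategory generated by $T$ contains $M\otimes_A\sO$, and hence $E$. The reverse inclusion holds because $E$ is generating.
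\end{proof}

\subsection{Breaking the symmetry}\label{sub:rigid}

A line bundle on a proper stack is \emph{ample} if a positive power of it descends to an ample line bundle on the coarse space. Ample line bundles are nowhere torsion.

\begin{prop}\label{prop:break}
In Construction \ref{con:double}, suppose $\cZ$ has finitely many singular points. Suppose there is a point $s\in S$, fixed by $\iota$, such that $\iota$ does not lift to an automorphism of $\cZ\times_S\Spec\sO^h_{S,s}$. Then there are proper admissible stacks $\cX\not\cong\cY$ with ample canonical bundles and $\Db(\cX)\cong\Db(\cY)$. In each of them, a neighborhood of the singular locus is isomorphic to a neighborhood of the singular locus of $\cZ$.
\end{prop}

\begin{proof}
Embed $S\subset\PP^m$ by a complete linear system. Choose general hyperplane sections $H_1,\dots,H_l$ with $l\ge m+2$, and distinct primes $r_1,\dots,r_l$ larger than the orders of the stabilizers of $\cZ$. Let $\rho:\mathcal S\to S$ be the fiber product of the $r_j$th root stacks along the $H_j$, with tautological divisors $\mathcal H_j$. Set
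\[
\cX=\cZ\times_{\pi,S}\mathcal S,\qquad\cY=\cZ\times_{\iota\pi,S}\mathcal S .
\]
Both stacks have coarse space $S$. By Bertini's theorem, the $H_j$ are reduced and avoid $s$, and their pullbacks along $\pi$, as well as along $\iota\pi$, form a simple normal crossings divisor in the smooth locus of $\cZ$. So $\cX$ and $\cY$ are admissible and have the stated singularities. Their canonical bundles correspond to the $\mathbb Q$-divisor $K_S+\sum(1-1/r_j)H_j$, which is ample for $l$ large.

The bundle $E'=\bigoplus_{0\le a_j<r_j}\sO(\sum a_j\mathcal H_j)$ on $\mathcal S$ is generating, and $\mathscr B=\rho_*\sEnd(E')$ is locally free. Put
\[
\Lambda=\iota_*\pi_*\sEnd(E)\otimes_{\sO_S}\mathscr B .
\]
Since $\rho$ is flat, the K\"unneth formula identifies $\Lambda$ with the pushforward to $S$ of the endomorphism algebra of the generating bundle $E\boxtimes E'$ on $\cY$. By Proposition \ref{prop:tilt}, it is also quasi-isomorphic to the pushforward of the endomorphism dg algebra of $T\boxtimes E'$ on $\cX$.

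Taking Hom over $S$ from these two objects gives functors from $D(\cY)$ and $D(\cX)$ to the derived category of quasi-coherent $\Lambda$-modules. Each has a left adjoint. The units and counits are isomorphisms over small affine opens of $S$, by \cite{Kel}, so both functors are equivalences. Locally on $S$, each of the two objects generates the same thick subcategory as a projective generator. Hence both functors identify $\Db$ with the complexes having bounded coherent cohomology, and $\Db(\cX)\cong\Db(\cY)$.

An isomorphism $\cX\cong\cY$ would induce an automorphism $\sigma$ of $S$. On both stacks, $H_j$ is the locus where $r_j$ divides the order of the stabilizer, so $\sigma(H_j)=H_j$. Then $\sigma$ preserves $\sO_S(1)$, and extends to an automorphism of $\PP^m$ preserving $m+2$ hyperplanes in general position. Thus $\sigma$ is the identity. Restricting the isomorphism over $\sO^h_{S,s}$ gives a lift of $\iota$, a contradiction.
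\end{proof}

\subsection{Examples}\label{sub:examples}

It remains to give three stacks $\cZ$ satisfying the hypotheses of Proposition \ref{prop:break}. They yield parts (i), (ii) and (iii) of Theorem \ref{intro:counter}, in that order. Note that if $B$ is strictly henselian and $G$ is a finite group, then $\Spec B$ is the universal cover of $[\Spec B/G]$. So any automorphism of this stack comes from an automorphism of $B$ normalizing $G$.

\begin{example}
Let $S$ be the union of two lines in $\PP^2$, meeting at $s$. Projection from a point not on $S$ is a double cover of $\PP^1$ whose involution exchanges the lines. Let $\mu_5$ act on $B=\CC[u,v]/(uv)$ with weights $(1,2)$. Then $\Spec B^{\mu_5}$ is an open neighborhood of $s$ in $S$. Let $\cZ$ be obtained by replacing it with $[\Spec B/\mu_5]$.

The generator $du/u=-dv/v$ of $\omega_B$ is invariant, and is the pullback of a generator of $\omega_S$. Hence $\omega_\cZ\cong\pi^*\omega_S$. The bundle given by the regular representation extends over the two remaining points to a generating bundle.

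A lift of $\iota$ would induce an automorphism of $\mu_5$ exchanging the tangent characters $1$ and $2$ of the branches. There is none, since $2\cdot2\not\equiv1\pmod5$.
\end{example}

\begin{example}
Let $B=\CC[x,y,z]/(x^3+y^3+z^3)$ and $C=\operatorname{Proj}B$. Let $\zeta$ be a primitive ninth root of unity. Let $G\subset\operatorname{GL}_3$ be generated by $-1$, the cyclic permutation $a$ of the coordinates, and
\[
b=\operatorname{diag}(\zeta,\zeta^4,\zeta^7).
\]
This group acts on $B$. We have $b^3=\zeta^3$ and $[a,b]=\zeta^{\pm3}$. So the scalars in $G$ form $\mu_6$, and $G/\mu_6\cong(\ZZ/3)^2$. An eigenvector of a non-scalar element is a coordinate vector or satisfies $x^3=y^3=z^3\ne0$, so it does not lie on the cone. Thus $G/\mu_6$ acts freely on $C$, necessarily by translations, and $G$ acts freely on $\Spec B$ away from the vertex.

The bundle $\sO_C(6)$ descends to a line bundle of degree $18/9=2$ on the genus one curve $C'=C/G$, and $B^G$ is its section ring. Therefore
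\[
B^G\cong\CC[t_0,t_1,w]/(w^2-h(t_0,t_1)),
\]
where $h$ is a binary quartic with distinct roots. Let $S\to\PP^2$ be the double cover branched along the four concurrent lines $h=0$. It contains $\Spec B^G$ as an open subset, and is smooth away from the vertex $s$. Let $\cZ$ be obtained by replacing this open with $[\Spec B/G]$.

Then $\cZ$ is a normal surface with one hypersurface singularity. Since $\pi$ is an isomorphism away from $s$, we have $\omega_\cZ\cong\pi^*\omega_S$. A reflexive extension of the bundle given by the regular representation is a generating bundle.

Suppose $\iota:w\mapsto-w$ lifts over $\sO^h_{S,s}$. The lift gives an automorphism of the henselization of $B$. Passing to the associated graded ring, we get $\sigma\in\operatorname{GL}_3$ which acts on $B$, normalizes $G$, and induces $\iota$ on $B^G$. Now $\iota$ acts by $-1$ on $H^0(C',\Omega^1)$, so $\sigma$ acts by $-1$ on $H^0(C,\Omega^1)$. Conjugation by $\sigma$ therefore inverts translations of $C$, and
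\[
\sigma b\sigma^{-1}=\eta\,b^{-1}\quad\text{for some }\eta\in\mu_6 .
\]
Cubing gives $\zeta^3=\pm\zeta^{-3}$, which is false.
\end{example}

\begin{example}
Let $C$ be an elliptic curve and let $A$ be the kernel of the sum map $C^3\to C$. The group $S_3$ acts on $A$, and $A/S_3$ is a complete linear system of degree three, so $A/S_3\cong\PP^2$. Let $c\in S_3$ be a $3$-cycle and $\tau\in S_3$ a transposition. Put
\[
\Gamma=\{(\sigma,\sigma')\in S_3\times S_3:\operatorname{sgn}\sigma=\operatorname{sgn}\sigma'\},\qquad N=\langle(c,c)\rangle .
\]
Then $N$ is normal in $\Gamma$, with $\Gamma/N\cong S_3$. Define
\[
S=(A\times A)/\Gamma,\qquad W=(A\times A)/N,\qquad\cZ=[W/(\Gamma/N)].
\]
The double cover $S\to\PP^2\times\PP^2$ is flat, since $S$ is Cohen--Macaulay. Its involution is induced by $(\tau,1)$.

The element $c$ has nine fixed points on $A$, all fixed by $S_3$. So $W$ has $81$ singular points, each of type $\frac13(1,2,1,2)$ and with stabilizer $S_3$. They are Gorenstein and terminal by the Reid--Tai criterion \cite{Reid}, as both non-trivial elements have age $2$. The group $\Gamma$ acts freely in codimension one, so $\omega_\cZ\cong\pi^*\omega_S$. The regular representation of $\Gamma/N$ gives a generating bundle.

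Let $s\in S$ be the image of the origin, and let $\Omega$ be the fraction field of $\sO^h_{A\times A,0}$. A lift of $\iota$ over $\sO^h_{S,s}$ would give an automorphism of $\Omega^N$ extending the automorphism $\iota$ of $\Omega^\Gamma$. Since $\Omega^N/\Omega^\Gamma$ is Galois, every extension of $\iota$ to $\Omega$ would then preserve $\Omega^N$. In particular, $(\tau,1)$ would normalize $N$. But it conjugates $(c,c)$ to $(c^{-1},c)\notin N$.
\end{example}

In these examples the two stacks have isomorphic stabilizer groups at their singular points. For normal stacks in general, Section \ref{sub:normal} recovers only the number of irreducible representations and the group of characters of each stabilizer. We have not been able to answer the following.

\begin{question}
Let $\cX,\cY$ be derived equivalent normal admissible stacks with nowhere torsion canonical bundles. Are their stabilizers at corresponding geometric points isomorphic?
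\end{question}

\end{document}
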